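# Biquotient bundles without inverses: a short proof from complex projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVito and González-Álvaro found simply connected biquotients, in dimension 4 and in every dimension at least 6, over which no non-trivial biquotient bundle has a biquotient inverse. They found infinitely many in each dimension at least 6. We give a short proof using different examples. When $\mathbb{CP}^k$, $k\ge2$, is written as $S^1\backslash SO(2k+2)/SO(2k+1)$, every non-trivial representation gives a bundle with positive first Pontryagin class. This positivity persists for suitable sphere bundles over $\mathbb{CP}^k$. Their cohomology rings are distinguished by the discriminant of one binary quadratic form.

## 1. Introduction

Let $G$ and $H$ be compact Lie groups, and let $Z$ be the centre of $G$, embedded diagonally in $G\times G$. A homomorphism $H\to(G\times G)/Z$ makes $H$ act on $G$ by two-sided multiplication. If the action is free, the quotient $M=G/\!\!/H$ is a *biquotient*.

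A real or complex representation $V$ of $H$ gives the *biquotient bundle* $E_V=G\times_HV$. A *biquotient inverse* of $E_V$ is a bundle $E_W$, over the same field, such that $E_V\oplus E_W$ is trivial. As in [DG], these notions refer to the given presentation of $M$.

### Known results

For a homogeneous presentation $G/H$, inverses always exist [Se, Proposition 2.4]. DeVito and González-Álvaro [DG, Theorems 1.1 and 1.2] proved the following.

- For $n=4$ and every $n\ge6$, some simply connected $n$-dimensional biquotient carries a biquotient bundle with no biquotient inverse.
- For $n\ge6$, $n\ne7$, there are infinitely many homotopy types, indeed cohomology rings, of examples for which this holds for every non-trivial $V$. For $n=7$ there are infinitely many such homeomorphism types.

I know of no other proof. The later papers [ADG] and [Zi] concern the tangent bundle and the K-theory of biquotients. We prove the following statement, which contains both results.

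**Theorem.** *Let $n=4$ or $n\ge6$. There are simply connected $n$-dimensional biquotients $M^n_m=G/\!\!/H$, for $m=1,2,3,\dots$, with $H$ non-trivial and $b_2(M^n_m)\le2$, such that:*

*(a) for every non-trivial real or complex representation $V$ of $H$, the bundle $E_V$ has no biquotient inverse;*

*(b) if $n\ne4,7$, the graded rings $H^*(M^n_m;\mathbb Z)$ are pairwise non-isomorphic;*

*(c) the manifolds $M^7_m$ are pairwise non-homeomorphic.*

### What is new

In [DG] the group $H$ is a torus. This leads to towers of sphere bundles over $\mathbb{CP}^2\#\mathbb{CP}^2$ whose second Betti number grows with $n$. The longest step there is a divisibility analysis of all possible isomorphisms between their cohomology rings [DG, Proposition 3.8].

We give $H$ one orthogonal factor, which lets us use $\mathbb{CP}^k$ as the base. One $S^2$-bundle then replaces the tower. Its cohomology has a single quadratic relation, $z^2=m^2x^2$, and the comparison of rings reduces to reading off the discriminant $4m^2$. We also need neither the realization of line bundles in [DG, Proposition 3.2] nor the computations that [DG] quotes from the classification of low-dimensional biquotients. The only added ingredient is the textbook fact (F2) below.

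The bound $b_2\le2$ is a by-product. So is the fact that inverses can fail on a manifold that also has a homogeneous presentation, since $M^4_m=\mathbb{CP}^2$.

Section 2 contains the whole proof. Section 3 has two complements, including a short proof that dimensions 2, 3 and 5 must be excluded.

The use of $p_1$ as the obstruction, and of Novikov's theorem in dimension 7, comes from [DG]. Two-sided presentations of projective spaces go back to Eschenburg [Es]; see also [KZ, §2]. They are used in [ADG] to show that the set of biquotient bundles depends on the presentation. Step 2 below is the standard method for quotients of products of spheres, as in [To].

### Standard facts used

Besides the Gysin sequence and the Künneth formula, Section 2 uses the following.

- **(F1)** A sum of complex line bundles $L_i$ has Euler class $\prod c_1(L_i)$ and first Pontryagin class $\sum c_1(L_i)^2$. Adding a trivial bundle does not change $p_1$ [MS, §§14–15].
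- **(F2)** $H^*(BSO(2k+1);\mathbb Q)=\mathbb Q[p_1,\dots,p_k]$ [MS, Theorem 15.9].
- **(F3)** Homeomorphisms of closed smooth manifolds preserve rational Pontryagin classes [No]. This is used only for (c).

Cohomology is integral unless stated otherwise.

## 2. Proof of the theorem

### Step 1. The examples

Let $k\ge2$ and $m\ge1$. Regard $S^1$ both as the scalars in $SO(2k+2)$ acting on $\mathbb C^{k+1}$ and as a subgroup of the unit quaternions $S^3$. Let $K=SO(2k+1)$ be the stabilizer of a unit vector $e\in\mathbb C^{k+1}$.

Choose a torus $T$, with coordinates $s$ or $(s,t)$, and a group $F$ with a $T$-action from this table.

| $T$ | $F$ | action on $F$ | dimension $n$ | used for |
|---|---|---|---|---|
| $S^1$ | $\{1\}$ | trivial | $2k$ | $n=4$ |
| $S^1$ | $S^3$ | $q\mapsto s^mqs^{-m}$ | $2k+3$ | $n=7$ |
| $T^2$ | $S^3$ | $q\mapsto s^mqt^{-1}$ | $2k+2$ | $n=6,8,10,\dots$ |
| $T^2$ | $S^3\times S^3$ | $(q,q')\mapsto(s^mqt^{-1},q')$ | $2k+5$ | $n=9,11,13,\dots$ |

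Let $H=K\times T$ act on $G=SO(2k+2)\times F$ by
$$(A,\tau)\cdot(g,f)=(sgA^{-1},\ \tau\cdot f),$$
where $s$ is the first coordinate of $\tau$. This is a two-sided action.

The subgroup $K$ acts freely, and $(g,f)\mapsto(ge,f)$ identifies $G/K$ with
$$X=S^{2k+1}\times F.$$
The torus $T$ acts freely on $X$. Indeed, fixing a point of $S^{2k+1}$ forces $s=1$, and then, if $T=T^2$, the equation $qt^{-1}=q$ forces $t=1$.

Hence $M=M^n_m:=G/\!\!/H=X/T$ is a biquotient of the listed dimension. It is simply connected because $X$ is simply connected and $T$ is connected.

### Step 2. Cohomology in degrees 2 and 4

Let $\Lambda$ be the character group of $T$, written additively. It has the basis $x$, or $x,z$, given by the coordinates $s$, or $s,t$. Write $\mathbb C_\lambda$ for the representation with character $\lambda$. Identifying $\lambda$ with $c_1(ET\times_T\mathbb C_\lambda)$ gives $H^*(BT)=\operatorname{Sym}\Lambda$.

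Each sphere in $X$ is the unit sphere of a complex representation of $T$. The first has weights $x,\dots,x$. For $q_1,q_2\in\mathbb C$ we have
$$s^m(q_1+q_2\mathbf j)t^{-1}=s^mt^{-1}q_1+s^mt\,q_2\mathbf j .$$
So the $q$-sphere has weights $(mx-z,\ mx+z)$ in the last two rows and $(0,\ 2mx)$ in the second. The $q'$-sphere has weights $(0,0)$.

Since the action is free, $M\simeq ET\times_TX$. This space is built from $BT$ by adding the spheres one at a time, as oriented sphere bundles $B'\to B$. The fibre $S^{2k+1}$ changes nothing in degrees at most 4, because $2k+1\ge5$. A fibre $S^3$ with weights $(\alpha,\beta)$ changes nothing in degrees at most 2, and its Gysin sequence in degree 4 is
$$H^0(B)\xrightarrow{\ \alpha\beta\ }H^4(B)\longrightarrow H^4(B')\longrightarrow H^1(B)=0 .$$
Therefore $H^2(M)=\Lambda$, so $b_2(M)\le2$, and
$$
H^4(M)=\begin{cases}\mathbb Z\,x^2&\text{if }T=S^1,\\[2pt]
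\operatorname{Sym}^2\Lambda/\langle z^2-m^2x^2\rangle=\mathbb Z\,x^2\oplus\mathbb Z\,xz&\text{if }T=T^2.\end{cases}\tag{1}
$$
In the second case $(ax+bz)^2=(a^2+m^2b^2)x^2+2ab\,xz$. Thus, in both cases,
$$\text{the $x^2$-coefficient of $\lambda^2\in H^4(M)$ is positive for every non-zero }\lambda\in\Lambda.\tag{2}$$

### Step 3. Positivity of $p_1$, and proof of (a)

Let $V$ be a real representation of $H$, and let $SO(2)\subset K$ be the rotations of one plane. Up to trivial summands, $V|_T$ is a sum of planes $\mathbb C_{\lambda_i}$ with $\lambda_i\ne0$. Likewise, $V|_{SO(2)}$ is a sum of planes rotating at integer speeds $d_j\ne0$. We claim that
$$p_1(E_V)=\sum_i\lambda_i^2+(k+1)\Big(\sum_jd_j^2\Big)x^2\qquad\text{in }H^4(M;\mathbb Q).\tag{3}$$

Write $p(V)=p_1(EH\times_HV)\in H^4(BH;\mathbb Q)$. Let $U=e^\perp$ be the standard representation of $K$, with $T$ acting trivially. By (F2) and the Künneth formula,
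$$p(V)=\theta+d\,p(U)\qquad\text{for some }\theta\in H^4(BT;\mathbb Q),\ d\in\mathbb Q .$$
By (F1), restriction to $BT$ gives $\theta=\sum\lambda_i^2$, and restriction to $BSO(2)$ gives $d=\sum d_j^2$. (Up to normalization, $d$ is the Dynkin index of $V|_K$.)

Next, for $w\in U\oplus\mathbb Re$, the map $((g,f),w)\mapsto((ge,f),gw)$ induces an isomorphism
$$E_U\oplus\mathbb R\cong X\times_T\mathbb C_x^{\,k+1}.$$
Hence $p_1(E_U)=(k+1)x^2$. Pulling $p(V)$ back along the classifying map $M\to BH$ proves (3).

The group $H$ is generated by $T$ and the conjugates of $SO(2)$. So if $V$ is non-trivial, at least one of the sums in (3) is non-empty. By (2), the $x^2$-coefficient of $p_1(E_V)$ is then positive, and $E_V$ is non-trivial.

If $V$ is non-trivial, so is $V\oplus W$ for every $W$. Hence $E_V\oplus E_W=E_{V\oplus W}$ is never trivial. This proves (a) for real representations. The complex case follows by forgetting the complex structures.

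### Step 4. Proof of (b)

Here $T=T^2$. By (1), the kernel of the cup product $\operatorname{Sym}^2H^2(M)\to H^4(M)$ is infinite cyclic, generated by $z^2-m^2x^2$. So the cohomology ring determines this binary quadratic form up to sign and a change of basis in $GL_2(\mathbb Z)$. Neither operation changes its discriminant, which is $4m^2$. Hence the ring determines $m$.

### Step 5. Proof of (c)

Here $X=S^5\times S^3\subset\mathbb C^3\oplus\mathbb C^2$, with weights $x,x,x,0,2mx$. The two outward normal fields and the field generating the circle action are invariant and everywhere independent. Therefore
$$TM\oplus\mathbb R^3\cong X\times_T(\mathbb C^3\oplus\mathbb C^2),$$
and (F1) gives $p_1(TM)=(3+4m^2)x^2$. By (1), $x^2$ generates $H^4(M)\cong\mathbb Z$. By (F3), the positive integer $3+4m^2$ is a homeomorphism invariant. ∎

## 3. Two complements

Neither complement is needed for the theorem.

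### 3.1. The excluded dimensions

**Proposition.** *If $M=G/\!\!/H$ satisfies $H^{4i}(M;\mathbb Q)=0$ for all $i>0$, then every real or complex biquotient bundle has a biquotient inverse. In particular, this holds for every presentation of a simply connected biquotient of dimension 2, 3 or 5.*

The real case is in [DG, Theorem 1.3], where the complex case is proved under stronger hypotheses. The last assertion is [DG, Corollary 1.4] when $G$ is simply connected, and is deduced there from the classification of biquotients. We follow the torsion argument of [DG], but apply it to $E\oplus\overline E$.

*Proof.* Let $V$ be complex of dimension $r$, and put $E=E_V$. Since $\operatorname{ch}_i(\overline E)=(-1)^i\operatorname{ch}_i(E)$, the hypothesis gives $\operatorname{ch}(E\oplus\overline E)=2r$.

The Chern character $K^0(M)\otimes\mathbb Q\to H^{\mathrm{even}}(M;\mathbb Q)$ is an isomorphism [AH, §2.4]. So $[E\oplus\overline E]-2r$ is torsion, and $(E\oplus\overline E)^{\oplus N}\oplus\mathbb C^l$ is trivial for some $N\ge1$ and $l\ge0$. Thus
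$$W=V^{\oplus(N-1)}\oplus\overline V^{\oplus N}\oplus\mathbb C^l$$
gives an inverse.

If $V$ is real, choose such a $W$ for $V\otimes\mathbb C$. The underlying real representation of $V\otimes\mathbb C$ is $V\oplus V$, so the real representation $V\oplus W$ gives an inverse of $E_V$.

The hypothesis is automatic in dimensions 2 and 3. For a simply connected closed 5-manifold it follows from Poincaré duality: $H^4\cong H_1=0$. ∎

### 3.2. Examples with $G$ simply connected and $H$ a torus

The theorems of [DG] do not require these two properties, but the examples there have them. The steps above also handle such examples. The following are members of the families in [DG], written in coordinates that make the computation short.

Write $n=4+2r+3\varepsilon$ with $r\ge0$ and $\varepsilon\in\{0,1\}$. Let $T$ be a torus whose character group $\Lambda$ has basis $x,y,z_1,\dots,z_r$. Let $T$ act on $G=(S^3)^{r+2+\varepsilon}$ with weight pairs
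$$(x,y),\qquad(x-y,\ x+y),\qquad(mx-z_i,\ mx+z_i)\quad(1\le i\le r),$$
and also $(0,2mx)$ if $\varepsilon=1$. The first two pairs give Totaro's presentation of $\mathbb{CP}^2\#\mathbb{CP}^2$ [To].

The action is two-sided because $SO(4)=(S^3\times S^3)/\pm1$. It is free because an element fixing a point is killed by one weight from each pair, and every such selection generates $\Lambda$. The quotient $M$ is simply connected of dimension $n$.

By the Gysin argument of Step 2, $H^2(M)=\Lambda$, and $H^4(M)$ is $\operatorname{Sym}^2\Lambda$ modulo the relations $xy=0$, $y^2=x^2$ and $z_i^2=m^2x^2$. It has the basis $x^2,\ xz_i,\ yz_i,\ z_iz_j$ $(i<j)$. For $v=ax+by+\sum c_iz_i$,
$$v^2=\Big(a^2+b^2+m^2\sum_ic_i^2\Big)x^2+2\sum_ic_i(a\,xz_i+b\,yz_i)+2\sum_{i<j}c_ic_j\,z_iz_j .$$
So (2) holds. Since $p_1(E_V)=\sum\lambda_i^2$ by (F1), property (a) follows as before.

For $n=7$, the argument of Step 5 gives $p_1(TM)=(6+4m^2)x^2$, and hence infinitely many homeomorphism types.

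For $r\ge1$, fix an odd prime $p$ and count the $v\in H^2/pH^2$ with $v^2=0$ in $H^4/pH^4$. The solutions with all $c_i=0$ do not depend on $m$. If some $c_i\ne0$, the mixed terms force $v=c_iz_i$, which is a solution exactly when $p\mid m$. The count is therefore larger for $m=p$ than for any other prime $m$. So distinct odd primes $m$ give non-isomorphic cohomology rings.

## References

[ADG] M. Albanese, J. DeVito and D. González-Álvaro, *Examples of biquotients whose tangent bundle is not a biquotient vector bundle*, arXiv:2109.14161.

[AH] M. F. Atiyah and F. Hirzebruch, *Vector bundles and homogeneous spaces*, Proc. Sympos. Pure Math. 3 (1961), 7–38.

[DG] J. DeVito and D. González-Álvaro, *Biquotient vector bundles with no inverse*, arXiv:2105.02149. Numbering refers to the arXiv version.

[Es] J.-H. Eschenburg, *Freie isometrische Aktionen auf kompakten Lie-Gruppen mit positiv gekrümmten Orbiträumen*, Schriftenreihe Math. Inst. Univ. Münster (2) 32, 1984.

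[KZ] V. Kapovitch and W. Ziller, *Biquotients with singly generated rational cohomology*, Geom. Dedicata 104 (2004), 149–160.

[MS] J. Milnor and J. Stasheff, *Characteristic Classes*, Ann. of Math. Studies 76, Princeton University Press, 1974.

[No] S. P. Novikov, *On manifolds with free abelian fundamental group and their application*, Izv. Akad. Nauk SSSR Ser. Mat. 30 (1966), 207–246.

[Se] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968), 129–151.

[To] B. Totaro, *Cheeger manifolds and the classification of biquotients*, J. Differential Geom. 61 (2002), 397–451.

[Zi] M. Zibrowius, *An extension of Steinberg's Theorem to biquotient pairs of subgroups*, arXiv:2305.02010.
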